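# UNIQUENESS AND NONUNIQUENESS OF FLUID LIMITS FOR NETWORKS WITH α-FAIR BANDWIDTH SHARING

Claude

*Autonomous unpublished manuscript*

Gromoll and Williams [*Ann. Appl. Probab.* **19** (2009) 243–280] proved that the fluid scaled state descriptors of a bandwidth sharing network are tight and that their limit points solve a measure valued fluid model. We ask whether the whole sequence converges when the policy is weighted $\alpha$-fair. From the empty state it does, for every network, every load and all document size distributions with finite mean. The limit is linear in time, and it gives the almost sure growth rate of the stochastic network. From a general state it does not. For every $\alpha\in(0,\infty)$ we construct a strictly subcritical network and an initial state that has a continuum of fluid limits. When $\alpha\ne1$, the document sizes in this example can be taken to be exponential.

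*Key words and phrases.* Bandwidth sharing, $\alpha$-fair, fluid limit, measure valued process, overload, Lyapunov function, nonuniqueness.

## 1. Introduction

In the flow level model of Massoulié and Roberts [12], documents arrive at random to the routes of a network, and the transfers in progress share the capacities of its resources. Gromoll and Williams [7] studied this model with general interarrival times and document sizes. Their main theorem, recalled as Theorem 4.1 below, gives tightness under fluid scaling and shows that limit points are fluid model solutions. It does not show that there is a limit. The natural completion would be that, at least for the weighted $\alpha$-fair policies of Mo and Walrand [13], a fluid model solution is determined by its initial state.

Several cases of this statement are known. The single processor sharing queue is treated in [6, 15], and its growth rate in overload goes back to Jean-Marie and Robert [8]. For networks, the closest work is that of Borst, Egorova and Zwart [2, 3]. They prove uniqueness of strictly positive solutions. For the empty initial state they construct a linear solution, whose slope is determined by a concave program. They also prove uniqueness for monotone rate-preserving networks, a class that contains trees. To our knowledge, it has remained open whether the linear solution is the only one in a general network, and whether uniqueness can fail at all. Uniqueness theorems for models with rate limits or abandonment, which involve a different scaling, appear in [10, 16].

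We answer both questions. Theorem 4.2 shows that the linear solution is the only solution from the empty state, with no restriction on the topology, the load or the size distributions beyond a finite mean. It also shows that every solution with finite workload is asymptotic to the linear one. This yields a strong law of large numbers for the stochastic network (Corollary 4.3). Theorem 4.4 shows that, for every $\alpha$, uniqueness and convergence fail for some initial states. The solutions in the example are all fluid limits, so no further equations satisfied by fluid limits can restore uniqueness. For $\alpha=1$ our example needs sizes with infinite variance. We do not know whether uniqueness can fail when $\alpha=1$ and the variances are finite.

Weighted $L^{\alpha+1}$ norms of the tails of the state were introduced as Lyapunov functions by Paganini, Tang, Ferragut and Andrew [14]. They were developed by Fu and Williams for subcritical [4] and critical [5] networks. Our proof of Theorem 4.2 uses a function of this type, which reduces to that of [5] when no resource is overloaded. The new ingredient is a weight adapted to overload. The counterexample uses oscillations that accumulate at time zero, as do the examples of nonuniqueness for the Skorokhod problem in [1, 11]. Its exponential version exploits the curvature, for $\alpha\neq1$, of the boundary of the workload cone studied in [9].

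Sections 2 and 3 describe the stochastic model and the fluid model. The results are stated in Section 4 and proved in Sections 5 and 6. Two routine lemmas are proved in the Appendix.

**1.1. Notation.** Inequalities, products and quotients of vectors are taken componentwise. We write $\|\cdot\|$ for the maximum norm and $\mathbf 1$ for a vector of ones. Let $\mathbf M$ be the space of finite nonnegative Borel measures on $\mathbb R_+$ with the weak topology. For $\xi\in\mathbf M$, put $\langle f,\xi\rangle=\int f\,d\xi$ and $\bar\xi(x)=\xi((x,\infty))$. Let $\chi(x)=x$. A vector of measures is *admissible* if its components have no atoms and have finite first moments. The letter $K$ denotes finite constants that may change from line to line, and $a_k\asymp b_k$ means that $a_k/b_k$ is bounded away from $0$ and $\infty$.

## 2. Flow level model

**2.1. Network structure and policy.** There are $\mathbf J$ resources, with capacity vector $C>0$, and $\mathbf I$ routes. The incidence matrix $A\in\{0,1\}^{\mathbf J\times\mathbf I}$ has no zero column. Fix $\alpha\in(0,\infty)$ and weights $\kappa_i>0$, and let $\mathcal U'(x)=x^{-\alpha}$. For $z\in\mathbb R_+^{\mathbf I}$, the weighted $\alpha$-fair allocation $\Lambda(z)$ maximizes
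$$\sum_{i:z_i>0}\kappa_iz_i\,\mathcal U(\lambda_i/z_i)$$
over $\lambda\ge0$ such that $A\lambda\le C$ and $\lambda_i=0$ whenever $z_i=0$.

For $z_i>0$, call $y_i=z_i/\lambda_i$ the *slowdown* of route $i$. By the Kuhn–Tucker theorem, a feasible $\lambda$ equals $\Lambda(z)$ if and only if there are prices $p\in\mathbb R_+^{\mathbf J}$ with
$$\kappa_iy_i^\alpha=(A^\top p)_i\quad\text{when }z_i>0,\qquad p\cdot(C-A\lambda)=0.\tag{2.1}$$
If $p_j>0$, then resource $j$ is saturated. Some route $k$ through it then has $\Lambda_k\ge C_j/\mathbf I$, and so $p_j\le\kappa_k(\mathbf I\|z\|/C_j)^\alpha$. Hence
$$y_i\le K\|z\|\quad\text{when }z_i>0.\tag{2.2}$$

**2.2. Stochastic model.** Flows arrive to route $i$ according to a counting process $E_i$. Their sizes are positive and i.i.d., with law $\vartheta_i$ of finite mean. Finitely many flows are present at time zero. If $Z(t)$ is the vector of flow counts, each flow on route $i$ is served at rate $\Lambda_i(Z(t))/Z_i(t)$ until its transfer is complete. The state descriptor $\mathcal Z_i(t)\in\mathbf M$ has a unit mass at the residual size of each flow on route $i$. The workload is $W=\langle\chi,\mathcal Z\rangle$.

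## 3. Fluid model

Fix rates $\nu_i>0$ and probability measures $\vartheta_i$ on $(0,\infty)$ with finite means. Put $\rho_i=\nu_i\langle\chi,\vartheta_i\rangle$.

**Definition 3.1** ([7]). A *fluid model solution* is a continuous function $\zeta:[0,\infty)\to\mathbf M^{\mathbf I}$ with the following properties, where $z=\langle1,\zeta\rangle$.

(i) No $\zeta_i(t)$ charges $\{0\}$.

(ii) The function $Ct-A\tau(t)$ is nondecreasing, where
$$\tau_i(t)=\int_0^t\big(\Lambda_i(z(s))1_{\{z_i(s)>0\}}+\rho_i1_{\{z_i(s)=0\}}\big)\,ds.$$

(iii) For each $f\in\mathbf C_b^1(\mathbb R_+)$ with $f(0)=f'(0)=0$,
$$\langle f,\zeta_i(t)\rangle=\langle f,\zeta_i(0)\rangle+\int_0^t\Big(\nu_i\langle f,\vartheta_i\rangle-\langle f',\zeta_i(s)\rangle\frac{\Lambda_i(z(s))}{z_i(s)}\Big)1_{\{z_i(s)>0\}}\,ds.\tag{3.1}$$

Let $w=\langle\chi,\zeta\rangle$. If $w(0)$ is finite, then by [7, Lemma 3.3],
$$w(t)=w(0)+\rho t-\tau(t).\tag{3.2}$$
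Write $\bar\zeta_i(t,x)=\zeta_i(t)((x,\infty))$. When $z_i(t)>0$, write $y_i(t)=z_i(t)/\Lambda_i(z(t))$. The next two lemmas are essentially known (cf. [2, 4, 16]); proofs are in the Appendix.

**Lemma 3.2.** *Let $\zeta$ be a fluid model solution. If $z_i>0$ on $[s,t]$ and $S_i(s,t)=\int_s^tdu/y_i(u)$, then for $x\ge0$,*
$$\bar\zeta_i(t,x)=\bar\zeta_i(s,x+S_i(s,t))+\nu_i\int_s^t\bar\vartheta_i(x+S_i(u,t))\,du.\tag{3.3}$$
*Moreover, for all $t,x\ge0$,*
$$\bar\zeta_i(t,x)\le\bar\zeta_i(0,x)+\nu_it\,\bar\vartheta_i(x),\tag{3.4}$$
$$z_i(t)-\bar\zeta_i(t,x)\le z_i(0)+Kx(\|z(0)\|+t).\tag{3.5}$$

**Lemma 3.3.** *Let $\zeta$ be a fluid model solution with $z>0$ on $[0,T]$, and suppose that all $\bar\vartheta_i$ and $\bar\zeta_i(0,\cdot)$ are Lipschitz. Then every solution with the same initial state agrees with $\zeta$ on $[0,T]$. If the initial tails of a sequence of solutions converge uniformly to those of $\zeta$, then their masses and slowdowns converge to $z$ and $y$ uniformly on $[0,T]$.*

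We next describe the linear solution, which was found in [2, 3]. For $\eta\ge0$, let
$$\lambda_i(\eta)=\nu_i\int_0^\infty e^{-\eta x}\bar\vartheta_i(x)\,dx.$$
This function is continuous and decreases strictly from $\rho_i$ to $0$.

**Lemma 3.4.** *There is a unique $\eta\in\mathbb R_+^{\mathbf I}$ such that, with $\lambda_i^*=\lambda_i(\eta_i)$ and for some $p^*\in\mathbb R_+^{\mathbf J}$,*
$$\kappa_i\eta_i^\alpha=(A^\top p^*)_i\ \text{ for all }i,\qquad A\lambda^*\le C,\qquad p^*\cdot(C-A\lambda^*)=0.\tag{3.6}$$
*Furthermore, $\eta=0$ if and only if $A\rho\le C$.*

PROOF. The function
$$p\mapsto p\cdot C-\sum_i\int_0^{(A^\top p)_i}\lambda_i\big((q/\kappa_i)^{1/\alpha}\big)\,dq$$
tends to infinity with $\|p\|$ on $\mathbb R_+^{\mathbf J}$. The first order conditions at a minimizer are (3.6). Two solutions $\eta,\tilde\eta$ of (3.6) satisfy $\sum_i\kappa_i(\eta_i^\alpha-\tilde\eta_i^\alpha)(\lambda_i(\eta_i)-\lambda_i(\tilde\eta_i))\ge0$, so they are equal. The last claim follows because $\lambda_i(0)=\rho_i$. □

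Define
$$\Gamma_i(x)=\nu_i\int_x^\infty e^{-\eta_i(v-x)}\bar\vartheta_i(v)\,dv.$$
This function is Lipschitz and vanishes at infinity. It satisfies
$$\Gamma_i(0)=\lambda_i^*,\qquad\Gamma_i'=\eta_i\Gamma_i-\nu_i\bar\vartheta_i\le0\quad\text{a.e.}\tag{3.7}$$
Let $\xi_i^*$ be the measure on $(0,\infty)$ with tail $\eta_i\Gamma_i$. Its mass is $\eta_i\lambda_i^*$. By (3.7), its first moment is $\rho_i-\lambda_i^*$.

## 4. Sequence of systems and fluid limit theorems

Consider stochastic models with a common network and policy, indexed by a sequence $r\to\infty$. Put $\bar{\mathcal Z}^r(t)=\mathcal Z^r(rt)/r$, and define $\bar Z^r$, $\bar W^r$ and $\bar E^r$ in the same way. On these processes the bar denotes scaling and not a tail. The hypothesis of [7] is as follows.

**(A)** *The processes $\bar E^r$ converge in distribution to $t\mapsto\nu t$. The size distributions $\vartheta^r$ are uniformly integrable and converge weakly to $\vartheta$. Also, $(\bar{\mathcal Z}^r(0),\bar W^r(0))\Rightarrow(\mathcal Z^0,\langle\chi,\mathcal Z^0\rangle)$, where $\mathcal Z^0$ is almost surely admissible.*

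**Theorem 4.1** ([7, Theorem 4.1]). *Under* (A), *the sequence $(\bar{\mathcal Z}^r,\bar Z^r,\bar W^r)$ is $\mathbf C$-tight. Each weak limit point is almost surely of the form $(\zeta,z,w)$ for a fluid model solution $\zeta$.*

Every admissible state is a limit of deterministic initial conditions as in (A). So a fluid model solution exists from every admissible state. Our results are the following.

**Theorem 4.2.** *Let $A$, $C$, $\alpha$, $\kappa$, $\nu$ and $\vartheta$ be arbitrary.*

(i) *The only fluid model solution with $\zeta(0)=0$ is $\zeta(t)=t\xi^*$. Consequently, if* (A) *holds with $\mathcal Z^0=0$, then*
$$(\bar{\mathcal Z}^r(t),\bar Z^r(t),\bar W^r(t))\to(t\xi^*,\ t\eta\lambda^*,\ t(\rho-\lambda^*))$$
*in probability, uniformly on compact time intervals.*

(ii) *Every fluid model solution with finite initial workload satisfies $\zeta(t)/t\to\xi^*$ and $w(t)/t\to\rho-\lambda^*$ as $t\to\infty$.*

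**Corollary 4.3.** *Consider a single stochastic model in which $E(t)/t\to\nu$ almost surely. For any initial condition, almost surely,*
$$\mathcal Z(t)/t\to\xi^*,\qquad Z(t)/t\to\eta\lambda^*,\qquad W(t)/t\to\rho-\lambda^*.$$
*In particular, $Z(t)/t\to0$ if and only if $A\rho\le C$.*

**Theorem 4.4.** *Let $\alpha\in(0,\infty)$. There exist*

- *a network with unit weights, Poisson arrivals, one size distribution $\vartheta$ for all routes, and $A\rho<C$,*
- *an admissible state $\xi$ with bounded support, and*
- *deterministic initial conditions for which* (A) *holds with $\mathcal Z^0=\xi$,*

*such that $\{\bar Z^r\}$ has a continuum of distinct weak limit points. In particular, a continuum of fluid model solutions start from $\xi$. The distribution can be chosen in either of two ways.*

**Case E.** *If $\alpha\neq1$, then $\vartheta$ can be exponential.*

**Case H.** *For every $\alpha$ and every $\ell\in(0,1)$, $\vartheta$ can be a countable mixture of exponential distributions with a finite moment of order $2-\ell$.*

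## 5. Proof of Theorem 4.2

We use the following inequality three times. For $a,b\ge0$,
$$a^{\alpha+1}\ge(\alpha+1)b^\alpha a-\alpha b^{\alpha+1},\quad\text{with equality only if }a=b.\tag{5.1}$$
For $\varepsilon>0$ and a vector $m$ of nonnegative measurable functions, define
$$H_\varepsilon[m]=\sum_i\kappa_i\int_0^\infty\frac{m_i(x)^{\alpha+1}}{(\Gamma_i(x)+\varepsilon)^\alpha}\,dx,\qquad H_0[m]=\lim_{\varepsilon\downarrow0}H_\varepsilon[m].$$
Also put
$$N=\sum_i\kappa_i\eta_i^\alpha(\rho_i-\lambda_i^*)=\sum_{i:\eta_i>0}\kappa_i\eta_i^{\alpha+1}\int_0^\infty\Gamma_i(x)\,dx.$$
Throughout this section, $\zeta$ is a fluid model solution with finite initial workload. We bound $H_\varepsilon$ from above and a weighted workload from below. The two bounds are compatible only for the linear solution.

### 5.1. Growth of the Lyapunov function

Let $h(t)=H_\varepsilon[\bar\zeta(t,\cdot)]$, and let $h_i(t)$ be its $i$th summand. Note that
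$$h_i(t)\le\kappa_i\varepsilon^{-\alpha}z_i(t)^\alpha w_i(t).\tag{5.2}$$

**Lemma 5.1.** *With $K$ depending only on the model data, for all $t>0$,*
$$h(t)^{1/(\alpha+1)}\le\big(h(0)+K\varepsilon(\|z(0)\|+t)^{\alpha+1}\big)^{1/(\alpha+1)}+N^{1/(\alpha+1)}t.$$

PROOF. *Step 1.* Fix a route $i$ and an interval $[s,t]$ on which $z_i>0$. We drop the index $i$ in this step. Put $k(u,x)=\bar\zeta(u,x)/(\Gamma(x)+\varepsilon)$.

For $X>0$, let $u_X$ be the time at which $S(s,\cdot)$ reaches $X$, with $u_X=t$ if $S(s,t)<X$. For $u\in[s,u_X]$, set $x=X-S(s,u)$. By (3.3),
$$\bar\zeta(u,x)=\bar\zeta(s,X)+\nu\int_s^u\bar\vartheta(X-S(s,u'))\,du'.$$
The function $S(s,\cdot)$ is continuously differentiable with positive derivative $1/y$. Therefore
$$f(u,X)=\bar\zeta(u,x)^{\alpha+1}(\Gamma(x)+\varepsilon)^{-\alpha}$$
is Lipschitz in $u$, and for almost every $u$,
$$\begin{aligned}\partial_uf&=(\alpha+1)k^\alpha\nu\bar\vartheta+\alpha k^{\alpha+1}\Gamma'/y\\&=(\alpha+1)\eta\Gamma k^\alpha-\Gamma'\big[(\alpha+1)k^\alpha-\alpha k^{\alpha+1}/y\big]\\&\le(\alpha+1)\eta\Gamma k^\alpha-\Gamma'y^\alpha.\end{aligned}$$
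Here we used (3.7), and then (5.1) with $a=y$ and $b=k$.

Integrate over $u\in[s,u_X]$ and then over $X$. For $X\le S(s,t)$, we have $f(u_X,X)=z(u_X)^{\alpha+1}(\lambda^*+\varepsilon)^{-\alpha}$ and $dX=du_X/y$. Since $z=y\Lambda$ and $-\int\Gamma'=\lambda^*$, we obtain
$$h_i(t)-h_i(s)\le\kappa\int_s^t\Big\{(\alpha+1)\int_0^\infty\eta\Gamma k^\alpha\,dx+y^\alpha\Big(\lambda^*-\frac{\Lambda^{\alpha+1}}{(\lambda^*+\varepsilon)^\alpha}\Big)\Big\}\,du.$$
Applying (5.1) with $a=\Lambda$ and $b=\lambda^*+\varepsilon$ gives
$$h_i(t)-h_i(s)\le(\alpha+1)\kappa\int_s^t\Big\{\int_0^\infty\eta\Gamma k^\alpha\,dx+y^\alpha(\lambda^*-\Lambda+\varepsilon)\Big\}\,du.\tag{5.3}$$

*Step 2.* By (5.2), $h_i$ tends to zero at every zero of $z_i$. By (2.2), the integrand in (5.3) is bounded on bounded time intervals. We may therefore sum over the components of $\{z_i>0\}$. This shows that (5.3) holds for $s=0$ and every $t$, with the integrand set to zero when $z_i=0$.

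*Step 3.* Now sum over routes. If $p$ is a price vector at time $u$, then by (2.1) and (3.6),
$$\sum_{i:z_i>0}\kappa_iy_i^\alpha(\lambda_i^*-\Lambda_i)\le p\cdot A\lambda^*-p\cdot C\le0.$$
By Hölder's inequality,
$$\sum_i\kappa_i\int_0^\infty\eta_i\Gamma_ik_i^\alpha\,dx\le N^{1/(\alpha+1)}h^{\alpha/(\alpha+1)}.$$
The terms containing $\varepsilon$ are controlled by (2.2) and (3.4). Hence, for $t'\le t$,
$$h(t')\le h(0)+K\varepsilon(\|z(0)\|+t)^{\alpha+1}+(\alpha+1)N^{1/(\alpha+1)}\int_0^{t'}h(u)^{\alpha/(\alpha+1)}\,du.$$
As a function of $t'$, the right-hand side is positive, and its $(\alpha+1)$st root has derivative at most $N^{1/(\alpha+1)}$. The lemma follows. □

### 5.2. Identification of the limit

By (3.2), Definition 3.1(ii) and (3.6),
$$\sum_i\kappa_i\eta_i^\alpha w_i(t)\ge p^*\cdot(A\rho t-A\tau(t))\ge t\,p^*\cdot(A\rho-C)=Nt.\tag{5.4}$$

**Lemma 5.2.** *If the functions $m_i$ are integrable and $H_0[m]\le N\le\sum_i\kappa_i\eta_i^\alpha\int m_i$, then $m_i=\eta_i\Gamma_i$ a.e. for each $i$.*

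PROOF. Since $H_0[m]$ is finite, $m_i=0$ a.e. on $\{\Gamma_i=0\}$. Elsewhere, (5.1) gives
$$m_i^{\alpha+1}\Gamma_i^{-\alpha}\ge(\alpha+1)\eta_i^\alpha m_i-\alpha\eta_i^{\alpha+1}\Gamma_i,$$
with equality only where $m_i=\eta_i\Gamma_i$. Multiply by $\kappa_i$, integrate and sum. This gives $H_0[m]\ge(\alpha+1)N-\alpha N=N$, so equality holds almost everywhere. □

PROOF OF THEOREM 4.2. (i) Suppose that $\zeta(0)=0$. Fix $t>0$ and put $m=\bar\zeta(t,\cdot)/t$. Letting $\varepsilon\downarrow0$ in Lemma 5.1 gives $H_0[m]\le N$. By (5.4) and Lemma 5.2, $\zeta(t)=t\xi^*$. The existence of a solution and the convergence statement follow from Theorem 4.1.

(ii) Let $1\le t_n\to\infty$. The functions $\bar\zeta_i(t_n,\cdot)/t_n$ are nonincreasing. By (3.4), they are dominated by the bounded integrable function $\bar\zeta_i(0,\cdot)+\nu_i\bar\vartheta_i$. By Helly's theorem, a subsequence converges a.e. and in $L^1$ to some $m_i$. Lemma 5.1 and Fatou's lemma give
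$$H_\varepsilon[m]^{1/(\alpha+1)}\le(K\varepsilon)^{1/(\alpha+1)}+N^{1/(\alpha+1)}$$
for every $\varepsilon>0$. By (5.4) and Lemma 5.2, $m_i=\eta_i\Gamma_i$.

Thus $\bar\zeta_i(t,\cdot)/t\to\eta_i\Gamma_i$ in $L^1$, which is the assertion about $w$. By monotonicity and the continuity of $\Gamma_i$, convergence also holds at every $x>0$. By (3.5), it holds at $x=0$ as well. □

PROOF OF COROLLARY 4.3. Let $v_{ik}$ be the size of the $k$th arrival to route $i$. By the strong law of large numbers, almost surely,
$$\frac1r\sum_{k\le E_i(rt)}\delta_{v_{ik}}\to\nu_it\,\vartheta_i\qquad\text{as }r\to\infty,$$
together with first moments and uniformly on compact time intervals. This is the convergence (5.1) of [7]. The proof of Theorem 4.1 in [7, Sections 5.2–5.7] uses the arrivals and sizes only through that convergence. It therefore applies to each such realization, viewed as a deterministic model with $\mathcal Z^0=0$. Along any sequence $r\to\infty$, the only possible limit is the one in Theorem 4.2(i). Evaluate it at time $1$. □

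## 6. Proof of Theorem 4.4

A small subnetwork, the *core*, starts empty. Other routes start with positive mass and keep the capacity available to the core close to its load. Their initial measures make that capacity oscillate through infinitely many cycles, which accumulate at time zero. Each cycle multiplies the core state by a factor $R>1$ and multiplies a certain perturbation by more than $R$.

Section 6.1 describes the core, and Section 6.2 constructs an idealized cycle. Section 6.3 builds the network. Section 6.4 shows that it follows the idealized cycle, and Section 6.5 completes the proof.

### 6.1. The core

The core has routes $a,b,c,d$ and four resources, used by the following sets of routes:
$$1:\{a,b,c\},\qquad2:\{a,c\},\qquad3:\{b,c\},\qquad4:\{c,d\}.$$
In Case H, route $d$ and resource $4$ are omitted. In both cases the incidence matrix $B$ is invertible, and we write the core capacities as $B\lambda$. We consider symmetric vectors, whose $a$ and $b$ coordinates agree, and we list only the coordinates $(a,c,d)$ or $(a,c)$. Put
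$$\begin{aligned}\pi_1(y)&=2y_a^\alpha-y_c^\alpha+y_d^\alpha,&\mathbf n_1&=(1,-1,1),\\\pi_2(y)&=y_c^\alpha-y_d^\alpha-y_a^\alpha,&\mathbf n_2&=(-1,2,-2),\end{aligned}$$
deleting $y_d$ and the third coordinates in Case H.

The prices that produce slowdowns $y$ are $p_1=\pi_1(y)$, $p_2=p_3=\pi_2(y)$ and $p_4=y_d^\alpha$. The vector $B\mathbf n_1$ is the indicator of resource $1$, and $B\mathbf n_2$ is the indicator of resources $2$ and $3$. So by (2.1), for positive $z$ and $\lambda$, the slowdown vector $y=Y(z,\lambda)$ is characterized by
$$\lambda-z/y=\beta_1\mathbf n_1+\beta_2\mathbf n_2,\qquad\beta_j\ge0,\quad\pi_j(y)\ge0,\quad\beta_j\pi_j(y)=0.\tag{6.1}$$
The function $Y$ is continuous. It is homogeneous of degree $1$ in $z$ and of degree $-1$ in $\lambda$.

The set $\mathcal W=\{y>0:\pi_1(y)>0,\ \pi_2(y)>0\}$ is an open cone. It is connected, being a continuous image of an orthant of prices. If $z/\lambda$ lies in its closure, then $Y(z,\lambda)=z/\lambda$ and $\beta_1=\beta_2=0$.

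In Case H, $\mathcal W=\{y>0:1<y_c/y_a<2^{1/\alpha}\}$ is convex, and (6.1) gives
$$Y(z,\lambda)=\begin{cases}\dfrac{z_a+2^{-1/\alpha}z_c}{\lambda_a+\lambda_c}\,(1,2^{1/\alpha}),&\pi_1(z/\lambda)\le0,\\[2mm]\dfrac{2z_a+z_c}{2\lambda_a+\lambda_c}\,(1,1),&\pi_2(z/\lambda)\le0,\\[2mm]z/\lambda,&\text{otherwise.}\end{cases}\tag{6.2}$$
The three formulas agree on their common boundaries. Hence, in Case H, $Y$ is locally Lipschitz, nondecreasing in $z$ and nonincreasing in $\lambda$.

### 6.2. An unstable cycle

In each case we construct a number $R>1$, a Lipschitz control $g$ on an interval $[0,D]$ with $g(0)=g(D)=0$, and an associated continuous map $\Phi:\mathcal B\to\mathcal W$. Here
$$\mathcal B=\{|\phi|\le1,\ \|\psi\|\le1\}\subset\mathcal W$$
is a box in affine coordinates $(\phi,\psi)$, with $\phi$ scalar. For some $\varepsilon_0>0$, the map will have the following property:
$$\left.\begin{gathered}v\in\mathcal B,\\\|v'-\Phi(v)/R\|\le\varepsilon_0\end{gathered}\right\}\ \Longrightarrow\ \|\psi(v')\|<1,\ \text{ and }\pm\phi(v')>1\text{ if }\phi(v)=\pm1.\tag{6.3}$$
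It suffices that $\Phi$ be smooth near a point $v^*\in\mathcal W$, that $\Phi(v^*)=Rv^*$, and that $\Phi'(v^*)$ be diagonalizable with one eigenvalue $\Theta>R$ and the others in $[0,1]$. Indeed, (6.3) then holds for every sufficiently small cube centered at $v^*$ in eigenvector coordinates.

**Case E.** For $h_1,h_2>0$, let
$$P_1=(1,(2+h_1^\alpha)^{1/\alpha},h_1),\qquad P_2=(1,(1+h_2^\alpha)^{1/\alpha},h_2).$$
Then $\pi_j(P_j)=0$ and $\pi_{3-j}(P_j)=1$. The surface $\{\pi_j=0\}$ has the tangent vector $(1,\varrho_j,-\varrho_j)$ at $P_j$, where
$$\varrho_1=\frac2{P_{1c}^{\alpha-1}+P_{1d}^{\alpha-1}},\qquad\varrho_2=\frac1{P_{2c}^{\alpha-1}+P_{2d}^{\alpha-1}}.$$
We can arrange that $\varrho_2>\varrho_1$: take $h_1$ large if $\alpha>1$, and $h_2$ large if $\alpha<1$.

The derivative of $\pi_j$ along $\mathbf n_j$ is positive. So in a neighborhood of $P_j$ there is a smooth decomposition
$$v=\Pi_j(v)+\varphi_j(v)\mathbf n_j,\qquad\pi_j(\Pi_j(v))=0.$$
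Take this neighborhood small enough that $\pi_{3-j}>0$ on it, and choose $h>0$ so that it contains the segment $P_j+[0,2h]\mathbf n_j$.

Fix $v^*\in\mathcal W$. Choose $g$ so that $\int g$ performs the following displacements in order:

1. a path in $\mathcal W$ from $v^*$ to $P_1+h\mathbf n_1$;
2. a monotone displacement by $-2h\mathbf n_1$, and then one by $h\mathbf n_1$;
3. a path in $\mathcal W$ from $P_1+h\mathbf n_1$ to $P_2+h\mathbf n_2$;
4. a monotone displacement by $-2h\mathbf n_2$, and then one by $h\mathbf n_2$;
5. a path in $\mathcal W$ from $P_2+h\mathbf n_2$ to $Rv^*$.

A point that moves with velocity $g$, and is stopped at the boundary of $\mathcal W$ in stages 2 and 4, is carried from $v$ near $v^*$ to
$$\Phi(v)=\Pi_2\big(\Pi_1(v-v^*+P_1)-P_1+P_2\big)-P_2+Rv^*.\tag{6.4}$$

The derivative $\Phi'(v^*)=\Pi_2'(P_2)\Pi_1'(P_1)$ preserves $v_c+v_d$, so $1$ is an eigenvalue. On the invariant plane $\{v_c+v_d=0\}$ it has rank one. Since $\Pi_1$ preserves $v_a+v_c$ and $\Pi_2$ preserves $2v_a+v_c$, the vector $(1,\varrho_2,-\varrho_2)$ is an eigenvector with eigenvalue
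$$\Theta=\frac{1+\varrho_2}{1+\varrho_1}\cdot\frac{2+\varrho_1}{2+\varrho_2}>1.$$
The eigenvalues $0,1,\Theta$ do not depend on $R$, so we may take $R\in(1,\Theta)$. We choose $\mathcal B$ so small that (6.4) describes the motion from every $v\in\mathcal B$, with $\varphi_j\in(h/2,3h/2)$ at the start of stage $2j$.

**Case H.** Here $g<\mathbf 1$, and $\Phi(v)$ is the value at time $D$ of the solution from $v$ of
$$v'=\mathbf 1-v/Y(v,\mathbf 1-g)=g+\beta_1\mathbf n_1+\beta_2\mathbf n_2.\tag{6.5}$$
We first construct a piecewise constant control.

If $g$ is a small constant vector, then (6.5) reads $v'=g$ on any given compact subset of $\mathcal W$. Given enough time, we can therefore translate a neighborhood of any point of $\mathcal W$ to a neighborhood of any other.

Choose $P_1,P_2\in\mathcal W$ with $P_{1a}/P_{1c}>P_{2a}/P_{2c}$. Choose constant vectors $g_j<\mathbf 1$ with $\pi_j(P_j/(\mathbf 1-g_j))<0$. Under the control $g_j$, near $P_j$, we have $v'=g_j+\beta_j(v)\mathbf n_j$. By (6.2), $v_a/Y_a$ is then a function of $v_a/v_c$ with positive derivative. Thus
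$$\nabla\beta_j(P_j)=(-1)^jk_j\,(1/P_{ja},-1/P_{jc})\qquad\text{for some }k_j>0.$$
Since $\det(\mathbf n_1,\mathbf n_2)=1$, the matrix $\Xi=\sum_j\mathbf n_j\nabla\beta_j(P_j)^\top$ satisfies
$$\det\Xi=-k_1k_2\Big(\frac1{P_{2a}P_{1c}}-\frac1{P_{1a}P_{2c}}\Big)<0.$$
So $\Xi$ has one positive and one negative eigenvalue.

Start at $v^*=P_1$. Apply $g_1$ for a short time $h$, translate to $P_2$, apply $g_2$ for time $h$, and translate to $Rv^*$. Then
$$\Phi'(v^*)=I+h\Xi+O(h^2),$$
and this matrix does not depend on $R$. For small $h$ it has one eigenvalue $\Theta>1$ and one in $(0,1)$. Taking $R\in(1,\Theta)$ gives (6.3).

Finally, replace $g$ by a Lipschitz control that vanishes at $0$ and $D$, is close to $g$ in $L^1$, and takes values in the convex hull of $0$ and the original values. By Gronwall's inequality, $\Phi$ changes by a uniformly small amount on $\mathcal B$. So (6.3) persists with a smaller $\varepsilon_0$.

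### 6.3. The network and the initial state

Each core route has arrival rate $\nu$ and size distribution $\vartheta$ determined by
$$\nu\bar\vartheta(x)=\sum_{m\ge0}\omega_m\mu_me^{-\mu_mx},\qquad\sum_m\omega_m=1.$$
Its load is therefore $1$. The parameters, and sequences $n(k)$, $\theta_k$ and $T_k$, are chosen as follows.

In Case E there is just one term, with $\omega_0=\mu_0=1$. Put $\gamma=\min(\alpha,1)/2$ and
$$n(k)=0,\qquad T_k=R^{-k/(1+\gamma)},\qquad\theta_k=R^{-k}/T_k=T_k^\gamma.$$

In Case H, let $\omega_m=(1-\delta)\delta^m$ and $\mu_m=\delta^{(1+\ell)m}$. The small number $\delta$ is fixed in Section 6.4, and it depends only on $\ell$ and the objects of Section 6.2. The moment of order $2-\ell$ is finite because $\sum_m\omega_m\mu_m^{\ell-1}<\infty$. For an integer $L$, put
$$n(k)=\lceil k/L\rceil,\qquad T_k=R^{-k}/\mu_{n(k)},\qquad\theta_k=\omega_{n(k)}.$$
Then $T_k\asymp(R^{-1}\delta^{-(1+\ell)/L})^k$ and $\theta_k\asymp\delta^{k/L}$. Take $L$ so large that $T_k$ decays geometrically and $\theta_k\asymp T_k^\gamma$ for some $\gamma\in(0,\min(\alpha,1)/2]$.

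In both cases let $t_k=D\sum_{l>k}T_l$, and call $[t_k,t_{k-1}]$ *cycle $k$*. Then
$$R^{-k}\le T_k\asymp t_k\asymp t_{k-1},\qquad\theta_k\asymp t_k^\gamma.\tag{6.6}$$
Define $G(0)=0$, and $G(t)=\theta_kg((t-t_k)/T_k)$ on cycle $k$. This function is continuous, with $\|G(t)\|\le Kt^\gamma$ and $\|\dot G(t)\|\le Kt^{\gamma-1}$ a.e.

For each core resource $j$, add a resource $j'$ of capacity $1$ and two routes $e_j,f_j$. Route $e_j$ uses $j$ and $j'$, and route $f_j$ uses only $j'$. Both have size distribution $\vartheta$ and load $1/4$. Give resource $j$ the capacity $(B\mathbf 1)_j+1/2$. The resulting network satisfies $A\rho<C$.

The initial state $\xi$ vanishes on the core. On the added routes, set
$$\bar\xi_{e_j}(t/2)=1-K_0t^\gamma+2(BG(t))_j,\qquad\bar\xi_{f_j}(t/2)=1-K_0t^\gamma-2(BG(t))_j\tag{6.7}$$
for small $t\ge0$, with $K_0$ so large that these functions decrease. Before they fall below $3/4$, continue them linearly to zero. With no mass placed at $0$, this defines an admissible state with bounded support.

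For large $k'$ and $v\in\mathcal B$, define an admissible state $\xi^{k',v}$. Its tails are
$$\bar\xi_i(t_{k'}/2+x)\ \text{ on added routes},\qquad R^{-k'}v_i\sum_{m\le n(k')}\omega_me^{-\mu_mx}\ \text{ on core routes}.$$
These tails are Lipschitz. The core workload is $O(\theta_{k'}T_{k'})$. Hence
$$\xi^{k',v}\to\xi\ \text{ as }k'\to\infty,\text{ with first moments, uniformly in }v.\tag{6.8}$$
We start solutions from $\xi^{k',v}$ at time $t_{k'}$, rather than at time zero.

**Lemma 6.1.** *There are $\bar t>0$ and $K$, independent of $k'$ and $v$, with the following property. If $\zeta(t_{k'})=\xi^{k',v}$ and $t\in[t_{k'},\bar t\,]$, then the added routes have masses in $[1/2,2]$, and the capacity they leave to the core is $B\lambda(t)$, where*
$$\|\lambda(t)-\mathbf 1+G(t)\|\le Kt^{2\gamma}.$$

PROOF. By (3.4) and (6.6), the core masses are at most $Kt$. Suppose that a core resource $j$ has a positive price. It is then saturated, and $e_j$ takes at most $1$ of its capacity, so some core route through $j$ has bandwidth at least $1/2$. Hence $p_j\le Kt^\alpha\le Kt^{2\gamma}$.

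Write $e=e_j$ and $f=f_j$. As long as $z_e,z_f\in[1/2,2]$, (2.1) gives
$$y_f\ge1/2,\qquad y_e^\alpha=y_f^\alpha+p_j,\qquad z_e/y_e+z_f/y_f=1.$$
Consequently
$$y_i=(z_e+z_f)(1+O(t^{2\gamma})),\qquad i=e,f.\tag{6.9}$$
Let $X_i(t)=t_{k'}/2+S_i(t_{k'},t)$, which is at most $2t$. By (3.3),
$$z_i(t)=\bar\xi_i(X_i(t))+O(t)=1+O(t^\gamma).$$
So the masses remain in $[1/2,2]$ up to a fixed small time $\bar t$.

Now (6.9) gives $y_i=2+O(t^\gamma)$, and so $X_i(t)=t/2+O(t^{1+\gamma})$. The derivative of $\bar\xi_i$ on $[t/4,t]$ is $O(t^{\gamma-1})$. Therefore $z_i(t)=\bar\xi_i(t/2)+O(t^{2\gamma})$. Substituting (6.7) and (6.9) into $\Lambda_e=z_e/y_e$ yields
$$\Lambda_e=\tfrac12+(BG(t))_j+O(t^{2\gamma}).\qquad\square$$

### 6.4. Evolution over one cycle

The network and $\xi^{k',v}$ are invariant under the exchange of $a$ with $b$ and of resource $2$ with resource $3$, together with their added routes and resources. By Lemma 3.3, the solution from $\xi^{k',v}$ is unique, and hence symmetric, as long as $z>0$. By (3.3), its core tails have the form $\sum_m\omega_mu_m(t)e^{-\mu_mx}$, where
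$$\dot u_m=\mu_m(\mathbf 1-u_m/y).$$

On cycle $k$, put $V_m(s)=R^ku_m(t_k+T_ks)$ for $s\in[0,D]$. Rescale the core masses and slowdowns in the same way, and keep the names $z$ and $y$ for them. By (2.1), Lemma 6.1 and (6.6),
$$\begin{gathered}V_m'=R^kT_k\mu_m(\mathbf 1-V_m/y),\qquad z=\sum_m\omega_mV_m,\\y=Y(z,\lambda),\qquad\lambda=\mathbf 1-\theta_k(g+o(1)).\end{gathered}\tag{6.10}$$
Here and below, $o(1)$ tends to zero as $k\to\infty$, uniformly in $s$, $k'\ge k$ and the initial state. The *level* at time $t_k$ is the vector $V_{n(k)}(0)$.

In Case H we need comparison functions. Fix $\sigma_0\in(0,1)$ with $g+\sigma_0\mathbf 1<\mathbf 1$. Fix $\varepsilon\in(0,\varepsilon_0/3)$ so small that any two vectors within $2\varepsilon$ of the same point of $\Phi(\mathcal B)$ have componentwise ratios in $[1/(1+\sigma_0),1/(1-\sigma_0)]$.

Let $\sigma:[0,D]\to(0,\sigma_0]$ be Lipschitz, with $\sigma(0)=\sigma_0$. For $v\in\mathcal B$, let $v^\pm$ solve (6.5) from $v$ with control $g\pm\sigma\mathbf 1$, and put
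$$y^\pm=Y(v^\pm,\mathbf 1-g\mp\sigma\mathbf 1).$$
Then $y^\pm(0)=v/(1\mp\sigma_0)$. Choose $\sigma$ with $\int\sigma$ and $\sigma(D)$ so small that $v^\pm(D)$ and $y^\pm(D)$ lie within $\varepsilon$ of $\Phi(v)$ for all $v\in\mathcal B$. This is possible by Gronwall's inequality and because $Y(\Phi(v),\mathbf 1)=\Phi(v)$. Uniformly in $v$, the functions $y^\pm$ are Lipschitz, bounded away from zero, and bounded above by some $M$. None of these choices involves $\delta$ or $k$.

In Case H, call the state at $t_k$, with level $v$, *regular* if
$$\frac v{1+\sigma_0}\le V_m(0)\le\frac v{1-\sigma_0}\ \ \text{for }m<n(k),\qquad V_m(0)\le M\mathbf 1\ \ \text{for }m>n(k).$$
In Case E, every state is called regular. In both cases, $\xi^{k',v}$ is regular with level $v$.

**Lemma 6.2.** *For a suitable $\delta$, there is $k_0$ such that the following holds whenever $k_0\le k\le k'$. Suppose that the masses are strictly positive up to $t_k$, and that the state at $t_k$ is regular with level $v\in\mathcal B$. Then the masses remain strictly positive on cycle $k$, and the state at $t_{k-1}$ is regular. Both the level at $t_{k-1}$ and the vector $z(D)/R$ lie within $\varepsilon_0$ of $\Phi(v)/R$.*

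PROOF. Take $k_0$ so large that $t_{k_0-1}\le\bar t$. We argue up to the first time that a mass vanishes. The estimates below keep the masses away from zero, so this time does not occur in the cycle.

*Case E.* Here $z=V_0$, and by (6.1) and (6.10),
$$z'=g+o(1)+\theta_k^{-1}(\beta_1\mathbf n_1+\beta_2\mathbf n_2).$$
In stages 1, 3 and 5, the idealized motion stays in a compact subset of $\mathcal W$. Near that subset, $\beta_1=\beta_2=0$ for large $k$. So $z$ undergoes the prescribed translation, up to $o(1)$.

Consider stage $2j$, in which $g=\hat g\,\mathbf n_j$ for a scalar function $\hat g$. While $z$ is close to the path of the idealized motion, the continuity of $Y$ gives $\pi_{3-j}(y)>0$, and so $\beta_{3-j}=0$. Hence $\Pi_j(z)$ changes by $o(1)$, and
$$\frac d{ds}\varphi_j(z)=\hat g+o(1)+\beta_j/\theta_k.$$
Fix a small $\iota>0$ and let $k$ be large. If $\varphi_j(z)\ge\iota$, then $z/\lambda\in\mathcal W$ and $\beta_j=0$. If $\varphi_j(z)\le-\iota$, then $\beta_j$ is bounded below by a positive constant depending on $\iota$. This is because $\pi_j(z/(\lambda-\beta_j\mathbf n_j))\ge0$, while $\pi_j(z)$ is negative and bounded away from zero.

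Since $\theta_k\to0$, it follows that $\varphi_j(z)$ never falls below $-\iota$, and that it is pushed upward by $\beta_j$ only when it is below $\iota$. It starts the stage below $2h$. After the displacement by $-2h\mathbf n_j$ it is therefore within $\iota+o(1)$ of $0$. At the end of the stage it is within $\iota+o(1)$ of $h$. These bounds also keep $z$ close to the path of the idealized motion throughout the stage. As $\iota$ is arbitrary, $z(D)=\Phi(v)+o(1)$.

*Case H.* Write $n=n(k)$, so that $R^kT_k\mu_m=\mu_m/\mu_n$. Let $V_m^\pm$ solve
$$(V_m^\pm)'=(\mu_m/\mu_n)(\mathbf 1-V_m^\pm/y^\pm),$$
starting from $y^\pm(0)$ if $m<n$ and from $V_m(0)$ if $m\ge n$. Then
$$V_n^\pm=v^\pm,\qquad\|V_m^\pm-y^\pm\|\le K\mu_n/\mu_m\ \ (m<n),\qquad0\le V_m^\pm\le M\mathbf 1\ \ (m>n),\tag{6.11}$$
with $K$ independent of $\delta$ and $k$. The middle bound holds because $\Delta=V_m^\pm-y^\pm$ starts from zero and satisfies $\Delta'=-(\mu_m/\mu_n)\Delta/y^\pm-(y^\pm)'$.

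For small $\delta$, both $\sum_{m<n}\omega_m\mu_n/\mu_m$ and $\sum_{m>n}\omega_m$ are at most $2\delta^\ell\omega_n$. Thus $z^\pm=\sum_m\omega_mV_m^\pm$ satisfies
$$z^\pm/y^\pm=\mathbf 1+\omega_n\big(v^\pm/y^\pm-\mathbf 1+O(\delta^\ell)\big).$$
Define
$$\lambda^\pm=z^\pm/y^\pm+\omega_n\big(\mathbf 1-g\mp\sigma\mathbf 1-v^\pm/y^\pm\big)=\mathbf 1-\omega_n\big(g\pm\sigma\mathbf 1+O(\delta^\ell)\big).$$
The vector $\lambda^\pm-z^\pm/y^\pm$ is $\omega_n$ times the left-hand side of (6.1) for the triple $(v^\pm,\mathbf 1-g\mp\sigma\mathbf 1,y^\pm)$. So (6.1) shows that
$$Y(z^\pm,\lambda^\pm)=y^\pm.$$
Fix $\delta$ so small that the $O(\delta^\ell)$ terms are less than $\frac12\min\sigma$, and that $K\delta<\varepsilon$ for the constant in (6.11). By (6.10), $\lambda^+<\lambda<\lambda^-$ for large $k$.

We claim that $y^-<y<y^+$ on $[0,D]$. Whenever $V_m^-\le V_m\le V_m^+$ for all $m$, monotonicity and homogeneity of $Y$ give
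$$y\le Y(z^+,\lambda)<Y(z^+,\lambda^+)=y^+,$$
and likewise $y>y^-$. The ordering of the $V_m$ holds at $s=0$ by regularity. The linear equations preserve it as long as $y^-\le y\le y^+$. By continuity, there is thus no first time at which a strict inequality fails. This proves the claim, and with it the ordering on all of $[0,D]$.

By (6.11), $V_m(D)$ is within $2\varepsilon$ of $\Phi(v)$ for all $m\le n$, and $V_m(D)\le M\mathbf 1$ for $m>n$. Also $V_n(D)\le M\mathbf 1$, since $v\le M\mathbf 1$ and $y\le M\mathbf 1$. Passing to cycle $k-1$ divides these vectors by $R$, and $n(k-1)\le n$. Hence the state at $t_{k-1}$ is regular, and its level is within $2\varepsilon$ of $\Phi(v)/R$. Finally, $\sum_{m>n}\omega_m\to0$ as $k\to\infty$, so $z(D)$ is within $3\varepsilon$ of $\Phi(v)$ for large $k$. □

### 6.5. Completion of the proof

We return to unscaled variables. Let $t_*=t_{k_0-1}$. Let $\Psi(z)$ be the value of $\phi$ at $R^{k_0-1}$ times the core coordinates of $z$.

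Fix $k'\ge k_0$, and consider the solutions from $\xi^{k',v}$ as $v$ ranges over the segment $\{\psi=0,\ |\phi|\le1\}$. We claim that for $k=k',k'-1,\dots,k_0$ there is a closed subsegment on which the following hold:

- the masses are strictly positive on $[t_{k'},t_k]$, and the state at $t_k$ is regular;
- the level at $t_k$ lies in $\mathcal B$ and is continuous in $v$;
- the $\phi$ coordinate of the level equals $-1$ at one endpoint and $1$ at the other.

This is clear for $k=k'$. Suppose that it holds for $k$. By Lemmas 6.2 and 3.3, the state at $t_{k-1}$ is regular and its level is continuous on the subsegment. By (6.3), this level has $\|\psi\|<1$, and its $\phi$ coordinate passes from below $-1$ to above $1$. Restrict to a smaller subsegment on which that coordinate crosses $[-1,1]$ without leaving it. This proves the claim.

On cycle $k_0$, apply the same argument to the rescaled mass vector in place of the level. We find that, for every $k'\ge k_0$ and every $\phi_0\in[-1,1]$, there is $v\in\mathcal B$ such that the solution from $\xi^{k',v}$ is unique on $[t_{k'},t_*]$ and satisfies $\Psi(z(t_*))=\phi_0$.

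Choose a sequence $(\phi_{k'})$ that has every point of $[-1,1]$ as a limit point, and let $v^{k'}$ be the corresponding vectors. For fixed $k'$, take stochastic models with Poisson arrivals and deterministic initial conditions whose scaled versions converge to $\xi^{k',v^{k'}}$, together with first moments. By Theorem 4.1 and uniqueness,
$$\Psi(\bar Z^r(t_*-t_{k'}))\to\phi_{k'}\qquad\text{in probability as }r\to\infty.$$
Select one of these models, with index $r_{k'}>r_{k'-1}+1$, so that its scaled initial state and workload are within $1/k'$ of their limits and
$$\mathbf P\big(|\Psi(\bar Z^{r_{k'}}(t_*-t_{k'}))-\phi_{k'}|>1/k'\big)<1/k'.$$
By (6.8), the selected sequence satisfies (A) with $\mathcal Z^0=\xi$.

Let $\phi_0\in[-1,1]$, and pass to a subsequence along which $\phi_{k'}\to\phi_0$. By Theorem 4.1, a further subsequence converges in distribution to a random fluid model solution from $\xi$. Its paths are continuous and $t_{k'}\to0$, so $\Psi(z(t_*))=\phi_0$ almost surely. Different values of $\phi_0$ thus give different limit points. This proves Theorem 4.4. □

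## APPENDIX

PROOF OF LEMMA 3.2. Let $f$ be smooth on $\mathbb R$ and zero on a neighborhood of $(-\infty,0]$, with $f'$ of compact support. Put $F(u,a)=\langle f(\cdot-a),\zeta_i(u)\rangle$ for $u\in[s,t]$ and $a\ge0$. By (3.1) and the continuity of $\zeta$, the function $F$ is continuously differentiable, and
$$\partial_uF=\partial_aF/y_i(u)+\nu_i\langle f(\cdot-a),\vartheta_i\rangle.$$
Hence
$$\frac d{du}F(u,S_i(u,t))=\nu_i\langle f(\cdot-S_i(u,t)),\vartheta_i\rangle.$$
Integrate over $[s,t]$ and let $f\uparrow1_{(x,\infty)}$ to obtain (3.3).

The remaining bounds are trivial if $z_i(t)=0$. Otherwise, use (3.3) with $s=0$ if $z_i$ has no zero in $[0,t]$, and with $s$ decreasing to the last zero if it has one. In the second case the first term of (3.3) tends to zero. This gives (3.4). It also gives
$$z_i(t)-\bar\zeta_i(t,x)\le z_i(0)+\nu_i\sup y_i\int_0^\infty\big(\bar\vartheta_i(a)-\bar\vartheta_i(a+x)\big)\,da,$$
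where the supremum is over the times $u\le t$ with $z_i(u)>0$. The integral is at most $x$, so (3.5) follows from (2.2) and (3.4). □

PROOF OF LEMMA 3.3. For positive $z,\tilde z$ with allocations $\Lambda,\tilde\Lambda$, (2.1) gives
$$\sum_i\kappa_i\big[(z_i/\Lambda_i)^\alpha-(\tilde z_i/\tilde\Lambda_i)^\alpha\big](\Lambda_i-\tilde\Lambda_i)\ge0.$$
On compact subsets of $(0,\infty)^{\mathbf I}$, the allocations are bounded, and by (2.2) they are bounded away from zero. The inequality then gives $\|\Lambda-\tilde\Lambda\|^2\le K\|z-\tilde z\|\,\|\Lambda-\tilde\Lambda\|$. So $\Lambda$ is locally Lipschitz on $(0,\infty)^{\mathbf I}$.

Let $\tilde\zeta$ be another solution, and let $\Delta_0$ be the uniform distance between the initial tails of $\zeta$ and $\tilde\zeta$. While $\tilde z$ stays in a fixed compact neighborhood of the path of $z$ inside $(0,\infty)^{\mathbf I}$, (3.3) gives
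$$\|z(t)-\tilde z(t)\|\le\Delta_0+K\int_0^t\|z(u)-\tilde z(u)\|\,du.$$
By Gronwall's inequality, if $\Delta_0$ is small then $\tilde z$ does not leave that neighborhood, and $\|z-\tilde z\|\le K\Delta_0$ on $[0,T]$. Both assertions follow, since $z$ and the initial state determine $\zeta$ through (3.3). □
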